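\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbf{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Le}{\leqslant}
\newcommand{\Ge}{\geqslant}
\DeclareMathOperator{\GL}{\mathbf{GL}}
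\DeclareMathOperator{\SL}{\mathbf{SL}}
\DeclareMathOperator{\Rep}{\mathbf{Rep}}
\DeclareMathOperator{\Ru}{\mathbf{R}_u}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ll}{\ell\ell}

\begin{document}

\title[Taylor series and representations of reductive LDAGs]{Taylor Series and the Orders of Representations of Reductive Linear Differential Algebraic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Minchenko, Ovchinnikov, and Singer that bound the orders of derivatives in representations of semisimple and reductive linear differential algebraic groups. Both theorems are read off from one exponential formula, with the help of an elementary lemma on graded Lie algebras. The proof works over any differential field of characteristic zero, with any number of derivations, and for disconnected groups. It does not use the classification of semisimple differential algebraic groups.
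\end{abstract}

\maketitle

\section{Introduction}

A linear differential algebraic group (LDAG) is a matrix group cut out by algebraic differential equations. The theory of these groups goes back to Cassidy~\cite{Cassidy}. They are the Galois groups of linear differential equations with parameters~\cite{CS}, and computing such Galois groups requires control over their representations.

Unlike a representation of a linear algebraic group (LAG), a representation of an LDAG may involve derivatives of the matrix entries. As a result, even $\SL_2$ has representations that are not semisimple, such as
\[
g\mapsto\begin{pmatrix} g& g'\\ 0& g\end{pmatrix}.
\]
One would like to know how many derivatives can occur. Extensions of two simple $\SL_2$-modules were described in~\cite{MO13} for one derivation. The general answer is due to Minchenko, Ovchinnikov, and Singer~\cite[Theorems~4.5 and~4.9]{MOS}. If the identity component $G^\circ$ is semisimple, then the filtration of a $G$-module by orders of derivatives is its socle filtration. If $G$ is reductive, then a module whose socle filtration has length $\ell$ involves derivatives of order at most $\max\{\ell-1,\ord(T)\}$, where $T$ is the connected center of $G^\circ$. This bound underlies their algorithm for deciding whether a parameterized Galois group is reductive.

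The proof in~\cite{MOS}, which is the only one we know of, has several stages. It shows that the associated graded ring of the coordinate ring of a connected LDAG is a domain, introduces a filtration with two indices, and controls this filtration under isogenies. It then follows socle filtrations through tensor products, prolongations, duals, and quotients. It also relies on Cassidy's classification of semisimple LDAGs~\cite{CassidyClass} and on the structure theory of reductive LDAGs from~\cite{MO11}.

In this paper, we prove both results (Theorems~\ref{thm:ss} and~\ref{thm:red}) using only the basic definitions for LDAGs and textbook facts about LAGs. The idea is to replace a matrix by its Taylor series. The Lie algebra of $G$ then becomes a Lie algebra of power series. On its semisimple part, a series that vanishes to order $k$ is a limit of sums of brackets of $k$ series that vanish at the origin, so it lowers the socle filtration by $k$ steps. On the other hand, every representation has the form $M\exp(d\rho(\lambda))$, where $M$ involves no derivatives and the terms of degree $k$ in the series $\lambda$ involve at most $k$ derivatives. The theorems follow by comparing these two counts. In the reductive case, the argument gives slightly more: only the restriction of the given module to $T$ matters, and no hypothesis on the differential type of $T$ is needed.

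The ingredients have a history. The study of an LDAG through its jet groups is due to Buium~\cite{Buium}; see also~\cite[Appendix~A]{BCD}. Lemma~\ref{lem:graded} is an easy graded counterpart of the theorems of Kiso~\cite{Kiso} and Cassidy~\cite{CassidyClass} on dense subgroups of simple groups. Arguments of this kind are familiar in the theory of infinite Lie algebras (cf.~\cite{Guillemin}), and we claim no novelty for that lemma. The principle that generation in degree one ties a grading to the socle filtration appears in~\cite[Proposition~2.4.1]{BGS}. It was applied to current algebras by Kodera and Naoi~\cite{KN}, and the analogy is already mentioned in~\cite{MOS}. Our contribution is to combine these ideas with the exponential formula into a direct proof.

Section~\ref{sec:def} contains the definitions and the facts about LAGs that we use. Section~\ref{sec:taylor} introduces Taylor series and describes the Lie algebra of a reductive LDAG. The two theorems are proved in Section~\ref{sec:main}, and Section~\ref{sec:ex} gives examples.

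\section{Basic definitions}\label{sec:def}

\subsection{Linear differential algebraic groups and their modules}
Let $\K$ be a field of characteristic zero with commuting derivations $\partial_1,\ldots,\partial_m$, and let $\mathcal U\supset\K$ be a differentially closed field. For $\alpha\in\N^m$ and variables $t=(t_1,\ldots,t_m)$, we use the multi-index notation $\partial^\alpha$, $t^\alpha$, $\alpha!$, and $|\alpha|=\alpha_1+\ldots+\alpha_m$.

An \emph{LDAG} is a Kolchin-closed subgroup $G\subset\GL_d(\mathcal U)$ defined over $\K$. Let $X=(x_{ij})$ be its matrix of coordinate functions. The coordinate ring $A:=\K\{G\}$ is generated as a $\K$-algebra by $1/\det X$ and the entries of the matrices $\partial^\alpha X$. It is a Hopf algebra with
\[
\Delta(x_{ij})=\sum_k x_{ik}\otimes x_{kj},\qquad \epsilon(x_{ij})=\delta_{ij},
\]
and $\Delta$ and $\epsilon$ commute with the derivations.

A \emph{$G$-module} is an $A$-comodule $\varrho_V\colon V\to V\otimes A$, that is, a representation of the affine group scheme $\Spec A$. It is the union of its finite-dimensional submodules. The finite-dimensional modules form the category $\Rep G$. For a subspace $B\subset A$, we say that \emph{the coefficients of $V$ lie in $B$} if $\varrho_V(V)\subset V\otimes B$.

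The \emph{socle filtration} is defined by $\soc^jV=0$ for $j\Le0$ and by letting $\soc^{j+1}V/\soc^jV$ be the sum of the simple submodules of $V/\soc^jV$. For $V\in\Rep G$, the least $j\Ge0$ with $\soc^jV=V$ is denoted by $\Ll(V)$.

\subsection{Reductive LDAGs}
An LDAG is \emph{reductive} if it has no nontrivial normal unipotent subgroup. A connected LDAG is \emph{semisimple} if it has no nontrivial connected normal commutative subgroup. If $G^\circ$ is semisimple, then $G$ is reductive: a normal unipotent subgroup is solvable, hence finite, hence trivial.

\emph{From now on, $G$ is reductive.} The direct sum of the composition factors of a faithful module is again faithful, because the kernel of this representation is normal and unipotent. So we may assume that $W:=\K^d$ is a semisimple $G$-module. The Zariski closure $H$ of $G$ in $\GL_d$ has the same invariant subspaces in $W$, so $H$ is a reductive LAG, possibly disconnected. Put
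\[
Z:=Z(H^\circ),\qquad \fh:=\Lie H=\fs\oplus\fz,
\]
where $\fs$ is semisimple and $\fz=\Lie Z$ is central. Since $G^\circ$ is Zariski dense in $H^\circ$, we have
\begin{equation}\label{eq:T}
T:=Z(G^\circ)^\circ=(G\cap Z)^\circ.
\end{equation}
In particular, $T$ lies in the torus $Z^\circ$, so $W$ is also a faithful semisimple $T$-module. If $G^\circ$ is semisimple, then $T$ is trivial.

\subsection{Filtrations and orders}\label{sec:orders}
Let $A_0:=\K[X,1/\det X]=\K[H]$, and let $A_n$ be the span of the products
\[
\partial^{\beta_1}y_1\cdot\ldots\cdot\partial^{\beta_r}y_r,\qquad y_i\in A_0,\quad \beta_i\in\N^m,\quad |\beta_1|+\ldots+|\beta_r|\Le n.
\]
The definition and the Leibniz rule give
\begin{equation}\label{eq:filt}
A_iA_j\subset A_{i+j},\qquad \Delta(A_n)\subset\sum_{i=0}^nA_i\otimes A_{n-i}.
\end{equation}
For a $G$-module $V$, let $V_n$ be the largest submodule whose coefficients lie in $A_n$. This is the \emph{$W$-filtration} of~\cite{MOS}.

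Call a finite nonempty set $\Omega\subset\N^m$ a \emph{lower set} if $\beta+\gamma\in\Omega$ implies $\beta\in\Omega$ for all $\beta,\gamma\in\N^m$. Let $A_\Omega$ be the subalgebra generated by the $\partial^\alpha y$ with $y\in A_0$ and $\alpha\in\Omega$. By the Leibniz rule, it is a Hopf subalgebra, generated by $1/\det X$ and the entries of the $\partial^\alpha X$, $\alpha\in\Omega$. The corresponding subalgebra $\K\{T\}_\Omega$ of $\K\{T\}$ is the image of $A_\Omega$. For the lower sets
\[
\{\alpha : |\alpha|\Le n\}\qquad\text{and}\qquad\{\alpha : \alpha_1,\ldots,\alpha_m\Le n\},
\]
we write $A_{(n)}$ and $A_{[n]}$, respectively.

In~\cite{MOS}, $\Rep_{(n)}G$ is the rigid abelian tensor category generated by the $n$th total prolongation $P^n(W)$, which is obtained from $W$ by prolonging $n$ times with respect to each derivation. The coefficients of $P^n(W)$ span the same space as the entries of the $\partial^\alpha X$ with all $\alpha_i\Le n$. Hence, by (D) below, $\Rep_{(n)}G$ consists of the $V\in\Rep G$ with coefficients in $A_{[n]}$. The \emph{order} $\ord(T)$ is the least $n$ with $\Rep T=\Rep_{(n)}T$, that is, with $\K\{T\}=\K\{T\}_{[n]}$. It is $\infty$ if there is no such $n$. Finally, $\tau(T)\Le0$ means that $\K\{T\}$ has finite transcendence degree over $\K$.

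The proofs in~\cite{MOS} describe $\Rep_{(n)}G$ by $A_{(n)}$ instead of $A_{[n]}$. The two conventions agree for $m=1$, but not in general (Example~\ref{ex:two}). Working with lower sets lets us treat both at once.

\subsection{Linear algebraic groups}
We use the following standard facts over a field of characteristic zero.
\begin{enumerate}
\item[(A)] Commutative Hopf algebras are reduced (Cartier). An inclusion of finitely generated ones defines a quotient map of LAGs, which is surjective on Lie algebras \cite[Chapters~11, 12, 14, and~15]{Waterhouse}.
\item[(B)] Every module over a reductive LAG is semisimple. For every LAG $L$, the quotient map $L\to L/\Ru(L)$ by the unipotent radical has a section defined over the ground field (Levi decomposition; \cite{Mostow}, \cite[Theorem~VIII.4.3]{Hochschild}).
\item[(C)] For a unipotent matrix group $U$, the series $\exp$ and $\log$ give mutually inverse isomorphisms of varieties between $\Lie U$ and $U$. Moreover, $\rho\circ\exp=\exp\circ\, d\rho$ for every representation $\rho$ of $U$ \cite[Chapter~IV, \S2]{DG}.
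\item[(D)] Every finite-dimensional module over a LAG is obtained from a faithful one by taking direct sums, tensor products, duals, and subquotients \cite[Section~3.5]{Waterhouse}.
\end{enumerate}

\section{Taylor series and the Lie algebra of a reductive LDAG}\label{sec:taylor}

\subsection{Jet groups}
Let $R$ be a commutative $\K$-algebra, not equipped with derivations. To an $R$-point $g\colon A\to R$ of $\Spec A$, attach the series
\[
g(t):=\sum_{\alpha\in\N^m} g(\partial^\alpha X)\,\frac{t^\alpha}{\alpha!}\in\GL_d(R[[t]]).
\]
It determines $g$, and $(gh)(t)=g(t)h(t)$ by the Leibniz rule. Truncating these series identifies
\[
G_N:=\Spec A_{(N)}
\]
with a closed subgroup of $\GL_d(\K[t]/(t)^{N+1})$, the latter being viewed as a LAG over $\K$. The kernel $U_N$ of the quotient map $G_N\to G_0=H$ consists of series with constant term $1$, so it is unipotent. As $H$ is reductive, $U_N=\Ru(G_N)$. Every $V\in\Rep G$ is a $G_N$-module for all large $N$.

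The next lemma is the easy half of the theory (cf.~\cite[Theorem~3.3]{MO11} and~\cite[Sections~3.1 and~4.1]{MOS}). It shows that $A_0$ is the socle of $A$, so that $A_n$ and $A_\Omega$ do not depend on the choice of $W$.

\begin{lemma}\label{lem:easy}
A $G$-module $V$ is semisimple if and only if its coefficients lie in $A_0$. Moreover, $V_n\subset\soc^{n+1}V$ for all $n\in\N$.
\end{lemma}

\begin{proof}
The $U_N$-invariants of a simple $G_N$-module form a nonzero submodule, so a simple $G$-module is an $H$-module. Conversely, $H$-modules are semisimple by (B). By~\eqref{eq:filt}, the coefficients of each $A_i/A_{i-1}$ lie in $A_0$, and hence $A_n=\soc^{n+1}A_n$. Finally, $\varrho_V$ embeds $V_n$ into a direct sum of copies of $A_n$.
\end{proof}

\subsection{The Lie algebra}
Let $\fg$ be the Lie algebra of $\Spec A$. It consists of the $\K$-linear maps $\xi\colon A\to\K$ with
\[
\xi(ab)=\xi(a)\epsilon(b)+\epsilon(a)\xi(b).
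\]
It is the inverse limit of the $\Lie G_N$ and, by (A), maps onto each of them. We identify $\xi$ with the series
\[
\sum_\alpha\xi_\alpha t^\alpha,\qquad \xi_\alpha:=\xi(\partial^\alpha X)/\alpha!.
\]
Thus $\fg$ is a Lie $\K$-subalgebra of $\gl_d(\K[[t]])$. It is closed in the $(t)$-adic topology, and the constant terms of its elements fill $\fh$.

For a subspace $\fa\subset\gl_d(\K[[t]])$, let $\fa^k$ be the set of its elements with no terms of degree less than $k$. Then $\Lie G_N=\fg/\fg^{N+1}$ and $\Lie U_N=\fg^1/\fg^{N+1}$. An element $\xi\in\fg$ acts on $V\in\Rep G$ by the matrix obtained by applying $\xi$ to the coefficients of $V$. For large $N$, the ideal $\fg^{N+1}$ acts as zero, and Lemma~\ref{lem:easy} gives
\begin{equation}\label{eq:lower}
\fg^1\soc^jV\subset\soc^{j-1}V\quad\text{for all } j.
\end{equation}

Since the equations of $H$ may have nonconstant coefficients, we also expand the elements of $\K$. The map
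\[
\K\to\K[[t]],\qquad c\mapsto\tilde c:=\sum_\alpha\partial^\alpha(c)\,t^\alpha/\alpha!,
\]
is a ring homomorphism with $\tilde c\equiv c \bmod (t)$. Applied entrywise, it therefore preserves brackets and takes each $\K$-basis of $\gl_d(\K)$ to a $\K[[t]]$-basis of $\gl_d(\K[[t]])$. For a subspace $\fa\subset\gl_d(\K)$, let $\hat\fa$ be the $\K[[t]]$-span of the $\tilde a$, $a\in\fa$. Choosing a basis of $\gl_d(\K)$ that contains bases of $\fs$ and $\fz$, we see the following.
\begin{itemize}
\item We have $\hat\fh=\hat\fs\oplus\hat\fz$, where $\hat\fs$ is an ideal and $\hat\fz$ is central.
\item The two projections extend to $\K[[t]]$-linear endomorphisms of $\gl_d(\K[[t]])$.
\item The homogeneous part of lowest degree of an element of $\hat\fs$ lies in $\fs\otimes\K[t]$.
\end{itemize}

Let $\ft\subset\fg$ be the Lie algebra of $\Spec\K\{T\}$. Put $\nabla_i:=\partial/\partial t_i-\partial_i$, where $\partial_i$ acts on the coefficients of a series.

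\begin{lemma}\label{lem:lie}
We have $\fg\subset\hat\fh$ and $\fg\cap\hat\fz=\ft$. Each $\nabla_i$ preserves $\fg$, $\hat\fs$, and $\hat\fz$.
\end{lemma}

\begin{proof}
Let $L\subset\GL_d$ be a LAG over $\K$ with defining ideal $J$ and Lie algebra $\fl$. For $f\in J$, let $\sum c_{ij}(x_{ij}-\delta_{ij})$ be the linear part of $f$ at the identity. In $A$, it differs from $f$ by an element of $(\Ker\epsilon)^2$. This ideal is differential and is killed by every $\xi\in\fg$. Hence, by the Leibniz rule,
\[
\sum_\alpha\xi(\partial^\alpha f)\,\frac{t^\alpha}{\alpha!}=\sum_{i,j}\tilde c_{ij}\,\xi_{ij}(t),
\]
where the $\xi_{ij}(t)$ are the entries of the series $\xi$. As $f$ runs through $J$, the linear forms with coefficients $c_{ij}$ define $\fl$, so those with coefficients $\tilde c_{ij}$ define $\hat\fl$. Therefore, $\xi\in\hat\fl$ if and only if $\xi$ kills the differential ideal $[J]\subset A$ generated by $J$. The quotient $A/[J]$ is a Hopf algebra, so it is reduced by (A) and equals $\K\{G\cap L\}$. Thus $\fg\cap\hat\fl$ is the Lie algebra of $\Spec\K\{G\cap L\}$. The case $L=H$ gives $\fg\subset\hat\fh$. The case $L=Z$ gives $\fg\cap\hat\fz=\ft$ by~\eqref{eq:T}, since passing to the identity component does not change the Lie algebra.

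If $\xi\in\fg$, then $\xi\circ\partial_i-\partial_i\circ\xi\in\fg$, because $\partial_i$ commutes with $\epsilon$. The series of this element is $\nabla_i\xi$. Finally, $\nabla_i$ is a derivation of $\K[[t]]$ that kills every $\tilde c$, so it preserves $\hat\fs$ and $\hat\fz$.
\end{proof}

\subsection{Generation in degree one}
The derivations of $\K$ play no role in the next lemma.

\begin{lemma}\label{lem:graded}
Let $L=\bigoplus_{k\Ge0}L_k$ be a graded Lie $\K$-subalgebra of $\fs\otimes\K[t]$ that is stable under all $\partial/\partial t_i$ and has $L_0=\fs$. Then $L_k=[L_1,L_{k-1}]$ for all $k\Ge1$.
\end{lemma}

\begin{proof}
Extending scalars, we may assume that $\K$ is algebraically closed. The simple ideals $\fs_j$ of $\fs$ are pairwise non-isomorphic simple $\fs$-modules, so the $\fs$-module $L$ is the direct sum of its intersections with the $\fs_j\otimes\K[t]$. Hence we may assume that $\fs$ is simple. By Schur's lemma, $L_k=\fs\otimes R_k$, where $R_k$ is a space of forms of degree $k$. Since $[\fs,\fs]=\fs$, we have
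\[
[L_j,L_k]=\fs\otimes R_jR_k.
\]
So $R:=\bigoplus R_k$ is a subalgebra of $\K[t]$, and it is stable under differentiation.

After a linear change of variables, $R_1$ is spanned by $t_1,\ldots,t_r$. If some $f\in R_k$ involved a variable $t_j$ with $j>r$, then a suitable derivative of $f$ of order $k-1$ would be an element of $R_1$ involving $t_j$, which is impossible. Therefore $R=\K[t_1,\ldots,t_r]$, and $R_k=R_1R_{k-1}$.
\end{proof}

\begin{proposition}\label{prop:key}
We have $\fg=\fp\oplus\ft$, where $\fp=\fg\cap\hat\fs$. For all $V\in\Rep G$ and $j,k\in\N$,
\[
\fp^k\soc^jV\subset\soc^{j-k}V.
\]
\end{proposition}

\begin{proof}
Define $\fp$ for the moment as the projection of $\fg\subset\hat\fs\oplus\hat\fz$ to $\hat\fs$. By Lemma~\ref{lem:lie}, it is a Lie algebra stable under the $\nabla_i$. Let $L_k\subset\fs\otimes\K[t]$ consist of the parts of degree $k$ of the elements of $\fp^k$. Then $\bigoplus L_k$ is a graded Lie algebra with $L_0=\fs$. For $k\Ge1$, the operator $\nabla_i$ maps $\fp^k$ to $\fp^{k-1}$ and induces $\partial/\partial t_i\colon L_k\to L_{k-1}$. So Lemma~\ref{lem:graded} applies and gives $\fp^k=[\fp^1,\fp^{k-1}]+\fp^{k+1}$ for all $k\Ge1$. Iterating, we obtain
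\begin{equation}\label{eq:gen}
\fp^k=[\fp^1,\fp^{k-1}]+\fp^{N+1},\qquad 1\Le k\Le N.
\end{equation}

Together with $\fs=[\fs,\fs]$, the case $k=1$ shows that $[\fp,\fp]$ is dense in $\fp$. But $[\fp,\fp]=[\fg,\fg]$ because $\hat\fz$ is central, and $\fg$ is closed. Hence $\fp\subset\fg$. It follows that $\fp=\fg\cap\hat\fs$ and $\fg=\fp\oplus(\fg\cap\hat\fz)=\fp\oplus\ft$.

The last assertion is clear for $k=0$. It follows for all $k$ by induction from~\eqref{eq:lower} and~\eqref{eq:gen}, with $N$ so large that $\fg^{N+1}$ acts as zero on $V$.
\end{proof}

\section{Bounds for the orders of derivatives}\label{sec:main}

\subsection{An exponential formula}
Fix $N$ and put $\fu:=\Lie U_N=\fg^1/\fg^{N+1}$.

\begin{lemma}\label{lem:exp}
There is an element $\lambda=\sum_{1\Le|\alpha|\Le N}\lambda_\alpha t^\alpha$ of $\fu\otimes A$ with the following properties.
\begin{enumerate}
\item The entries of $\lambda_\alpha$ lie in $A_{|\alpha|}$, and in $A_\Omega$ for every lower set $\Omega$ containing $\alpha$.
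\item The matrix of coefficients of any finite-dimensional representation $\rho$ of $G_N$ is
\[
M\exp\big(d\rho(\lambda)\big),
\]
where the entries of $M$ lie in $A_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in G_N(A)$ be the point given by the inclusion $A_{(N)}\subset A$. Its series is $\sum_{|\alpha|\Le N}\partial^\alpha X\,t^\alpha/\alpha!$, and the matrix of coefficients of $\rho$ is $\rho(x)$. The image of $x$ in $H(A)$ is $X\in H(A_0)$. By (B), this image lifts to a point $s\in G_N(A_0)$. Then $s^{-1}x\in U_N(A)$, and we put
\[
\lambda:=\log(s^{-1}x).
\]
By (C), $\rho(x)=\rho(s)\exp(d\rho(\lambda))$, which proves~(2).

The truncated matrix series over $A$ whose coefficients satisfy the conditions in~(1), for all $|\alpha|\Le N$, form a $\K$-algebra. This algebra contains $x$. It also contains $s^{-1}$, all of whose coefficients have entries in $A_0$. Since $\lambda$ is a polynomial in $s^{-1}x$, it contains $\lambda$.
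\end{proof}

\subsection{Semisimple case}
The following is~\cite[Theorem~4.5]{MOS}.

\begin{theorem}\label{thm:ss}
If $G^\circ$ is semisimple, then, for every $G$-module $V$ and every $n\in\N$,
\[
V_n=\soc^{n+1}V.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:easy}, it remains to show that the coefficients of $\soc^{n+1}V$ lie in $A_n$. Passing to its finite-dimensional submodules, we may assume that $V\in\Rep G$ and $\Ll(V)\Le n+1$. Then $V$ is given by a representation $\rho$ of some $G_N$.

Choose a basis $\eta_1,\ldots,\eta_r$ of $\fu$ and integers $w_1,\ldots,w_r\Ge1$ such that, for each $k\Ge1$, the $\eta_j$ with $w_j\Ge k$ span the image of $\fg^k$. Write
\[
\lambda=\sum_j\eta_j\otimes y_j,\qquad y_j\in A.
\]
The $j$th coordinate function on $\fu$ vanishes on the image of $\fg^{w_j+1}$. It is therefore a linear combination of the entries of the coefficients $\xi_\alpha$ with $|\alpha|\Le w_j$. So $y_j\in A_{w_j}$ by Lemma~\ref{lem:exp}(1). Now expand
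\[
\exp\big(d\rho(\lambda)\big)=\sum_{q\Ge0}\frac1{q!}\sum_{j_1,\ldots,j_q}y_{j_1}\cdots y_{j_q}\;d\rho(\eta_{j_1})\cdots d\rho(\eta_{j_q}).
\]
Since $T$ is trivial, Proposition~\ref{prop:key} shows that $\fg=\fp$ and that $d\rho(\eta_j)$ lowers the socle filtration by $w_j$ steps. Hence a term of this sum vanishes unless $w_{j_1}+\ldots+w_{j_q}\Le n$, and in that case $y_{j_1}\cdots y_{j_q}\in A_n$. Lemma~\ref{lem:exp}(2) completes the proof.
\end{proof}

\subsection{Reductive case}
Part~(2) of the next theorem is~\cite[Theorem~4.9]{MOS}.

\begin{theorem}\label{thm:red}
Let $G$ be a reductive LDAG, $T=Z(G^\circ)^\circ$, and $V\in\Rep G$.
\begin{enumerate}
\item Let $\Omega$ be a lower set containing every $\alpha$ with $|\alpha|<\Ll(V)$. If the coefficients of $V$ as a $T$-module lie in $\K\{T\}_\Omega$, then the coefficients of $V$ as a $G$-module lie in $A_\Omega$.
\item If $\ord(T)$ is finite, as it is when $\tau(T)\Le0$, then $V\in\Rep_{(n)}G$ for
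\[
n=\max\{\Ll(V)-1,\ \ord(T)\}.
\]
The same holds if $\Rep_{(n)}$ and $\ord(T)$ are defined by $A_{(n)}$ in place of $A_{[n]}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $N$ so large that $|\alpha|\Le N$ for all $\alpha\in\Omega$ and that $V$ is given by a representation $\rho$ of $G_N$. Let $\xi\in\fg$ satisfy $\xi_\alpha=0$ for all $\alpha\in\Omega$. We claim that $\xi$ acts as zero on $V$.

By Proposition~\ref{prop:key}, $\xi=\xi'+\xi''$ with $\xi'\in\fp$ and $\xi''\in\ft$. The condition on $\xi$ says that its entries lie in the ideal of $\K[[t]]$ generated by the $t^\alpha$, $\alpha\notin\Omega$. Since the projections to $\hat\fs$ and $\hat\fz$ extend to $\K[[t]]$-linear endomorphisms of $\gl_d(\K[[t]])$, both $\xi'$ and $\xi''$ satisfy the same condition. In particular, $\xi'\in\fp^{\Ll(V)}$, so $\xi'$ acts as zero by Proposition~\ref{prop:key}. The element $\xi''\in\ft$ kills the generators of $\K\{T\}_\Omega$, hence this whole algebra, hence the coefficients of the $T$-module $V$. So $\xi''$ also acts as zero, and the claim is proved.

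By the claim, each matrix entry of $d\rho$, as a linear form on $\fu$, is a linear combination of the entries of the $\xi_\alpha$ with $\alpha\in\Omega$. By Lemma~\ref{lem:exp}(1), the entries of $d\rho(\lambda)$ lie in the algebra $A_\Omega$. Now~(1) follows from Lemma~\ref{lem:exp}(2).

The two bounds in~(2) are the cases $\Omega=\{\alpha:\alpha_1,\ldots,\alpha_m\Le n\}$ and $\Omega=\{\alpha:|\alpha|\Le n\}$ of~(1). Finally, suppose that $\tau(T)\Le0$. Then the dimensions of the jet groups $T_N$ of $T$ are bounded. For large $N$, the kernel of the quotient map $T_{N+1}\to T_N$ is therefore finite and unipotent, hence trivial. Thus $\K\{T\}=\K\{T\}_{(N)}$ for some $N$, and $\ord(T)$ is finite in both conventions.
\end{proof}

\begin{remark}
The hypothesis on the center is written as $\tau(Z(G)^\circ)\Le0$ in~\cite[Theorem~4.9]{MOS} and as $\tau(Z(G^\circ))\Le0$ at the beginning of Section~4 of that paper. Its role is to make $\ord(T)$ finite, and for disconnected $G$ it is the second form that does so. Theorem~\ref{thm:red}(2) covers either form, since the bound says nothing when $\ord(T)=\infty$. Part~(1) gives a finite bound in that case too.
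\end{remark}

\section{Examples}\label{sec:ex}

\begin{example}
Let $m=1$ and $G=\SL_2$. Then $\fg=\mathfrak{sl}_2(\K[[t]])$. In Lemma~\ref{lem:exp}, one can take the constant series $s=X$, which gives
\[
\lambda=Yt+\tfrac12Y't^2+\ldots,\qquad Y:=X^{-1}X'.
\]
For $n\Ge1$, let $G_n$ act on $V=(\K[t]/(t)^{n+1})^2$ by matrix multiplication. The coefficients of $V$ lie in $A_n$ and include a nonzero multiple of $x_{11}^{(n)}\notin A_{(n-1)}$. By Theorem~\ref{thm:ss}, $\Ll(V)=n+1$. So the bound is attained, as was observed in~\cite[Section~6]{MOS}.
\end{example}

\begin{example}
Let $m=1$ and $G=T=\Gm$. Here $\fg=\K[[t]]$ is commutative, so $\fg^1$ is not generated in degree one. Accordingly, for each $n\Ge1$, the representation
\[
g\mapsto\begin{pmatrix}1&(g'/g)^{(n-1)}\\0&1\end{pmatrix}
\]
has a socle filtration of length $2$ but involves the $n$th derivative. Thus the condition on $T$ in Theorem~\ref{thm:red}(1) cannot be dropped.
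\end{example}

\begin{example}\label{ex:two}
Let $m=2$, and let $G=T\subset\Gm$ be defined by $\partial_1u_1=\partial_2u_2=0$, where $u_i:=\partial_ix/x$. Then
\[
A=\K[x,x^{-1},u_1,u_2,v],\qquad v:=\partial_1u_2=\partial_2u_1,
\]
with $x,u_1,u_2,v$ algebraically independent. We have $A_{[1]}=A$ but $v\notin A_{(1)}$. So $\ord(T)$ is $1$ in one convention of Section~\ref{sec:orders} and $2$ in the other.
\end{example}

\end{document}
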